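# A Hodge–Riemann inequality for the irregular Hodge filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** To a regular function $f$ and a unitary local system on a smooth complex curve, Deligne attached a filtration on the exponentially twisted de Rham cohomology, and he observed that it does not define a Hodge structure. We prove that Riemann's positivity nevertheless holds on the Lefschetz thimbles issuing from any one critical value. It takes the form of a lower bound for exponential periods, with an optimal constant depending only on the local monodromy. It follows that no such thimble annihilates both a step of the filtration and the complementary step of its conjugate. As an application, the integral of $e^{-f}$ over a Lefschetz thimble never vanishes when $f$ is a quartic polynomial, a multiple of a Weierstrass function, or a deformation of the singularity $D_4$.

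## Introduction

Let $f$ be a non-constant regular function on a smooth complex algebraic curve $U$, and let $\mathcal V$ be a unitary local system on $U$. In [Del], Deligne equips the de Rham cohomology of $\mathcal V$, twisted by the exponential of $f$, with a filtration $F^\bullet$ indexed by real numbers, and proves that the associated spectral sequence degenerates at $E_1$. He points out that no Hodge structure results, and asks what such a filtration can be used for. His suggestion is that it should bound $p$-adic valuations of Frobenius eigenvalues.

The construction was extended to variations of Hodge structure by Sabbah [Sab10] and to higher dimensions by Yu [Yu]. Esnault, Sabbah and Yu proved the degeneration in general [ESY]. There is now a functorial theory [Sab18], and the irregular Hodge numbers have been related to classical ones [QZ].

Less is known about the position of the filtration with respect to topological cycles. On a compact Riemann surface this position is governed by the bilinear relations of Riemann, which consist of an equality and an inequality. The equality has been extended to irregular connections (see [FSY] and the references there). Positivity is known for the twistor structure attached to $f$ [Sab10, HS], which recovers the jumps of $F^\bullet$ when $f$ is rescaled to zero. For a fixed $f$, however, the obvious form of Riemann's inequality is false, because the Airy function has zeros (Remark 1.5.3).

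One is thus led to ask which part of the inequality survives. Our main theorem (Theorem 1.4.1) shows that it survives on each summand of the decomposition of rapid decay homology by critical values. The space $T_c$ of thimbles issuing from a critical value $c$ carries explicit Hermitian forms $I_\alpha$, $0<\alpha<1$. If $\delta\in T_c$ and $I_\alpha(\delta)>0$, there is a nonzero form $\omega$ in $F^{>\alpha}$ with
$$
\Big|\int_\delta e^{c-f}\omega\Big|^2\ \ge\ I_\alpha(\delta)\int_U|h_\alpha(f-c)|^2\,|\omega|^2,
\qquad h_\alpha(t)=\frac{e^{-t}\,\Gamma(\alpha,-t)}{\Gamma(\alpha)} .
$$
The constant does not depend on the genus, on the degree of $f$, or on the other critical values. There are three main consequences.

- The filtration and its conjugate together span the dual of $T_c$, as they do for any quotient of a Hodge structure (Corollary 1.5.1).
- The Hodge slopes on the dual of $T_c$ dominate the local exponents at $c$ (Corollary 1.5.2). This is an archimedean counterpart of the bound suggested by Deligne, with local exponents in place of Frobenius slopes.
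- The filtration controls zeros of exponential integrals (Section 4). This includes integrals in several variables attached to simple singularities.

The proof follows Riemann's computation of a Dirichlet integral on a cut surface. The new step is to divide first by the incomplete gamma function $h_\alpha$. This turns the exponential jump across the cut into a constant one, at the price of a term whose sign is that of the variation of $\arg h_\alpha$. The monotonicity of this argument is elementary. It also underlies the Stieltjes representations of quotients of Tricomi functions due to Ismail and Kelker [IK].

The theorem has the generality of Deligne's note. We have not been able to prove an analogue for the filtration of [ESY] in arbitrary dimension (Remark 3.2.1).

## 1. The irregular Hodge filtration and Lefschetz thimbles

### 1.1. Setup and notation

Let $X$ be a smooth connected projective complex curve and $f:X\to\mathbb P^1$ a non-constant morphism, with set of poles $P$. Let $U\subset X\setminus P$ be a nonempty Zariski open set, and let $\mathcal V$ be a local system on $U$ with a flat Hermitian metric. Fix a finite set $\Sigma\subset\mathbb C$ containing the finite critical values of $f$ and the set $f(X\setminus(U\cup P))$.

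On $\mathbb C\setminus\Sigma$, with coordinate $t$, we consider the unitary local systems
$$
M=f_*\mathcal V,\qquad W=M^\vee .
$$
The metric on $M$ is the sum of the metrics over the fibre. Every unitary local system on $\mathbb C\setminus\Sigma$ arises in this way, by taking $f=t$. We write $\langle\ ,\ \rangle$ for the bilinear duality between $M$ and $W$, and $(\ ,\ )$ for Hermitian products, linear in the first variable. Sections are sections of the associated flat bundles.

A holomorphic $\mathcal V$-valued $1$-form $\omega$ on $f^{-1}(\mathbb C\setminus\Sigma)$ is identified with the holomorphic section $u=\omega/df$ of $M$. The area density $|\omega|^2$ has direct image $|u|^2dA$, where $dA$ is Lebesgue measure.

Near $p\in\Sigma$ there are an orthonormal multivalued flat frame $(e_j)$ of $W$ and numbers $b_j\in[0,1)$ such that
$$
(t-p)^{b_j}e_j\qquad\text{and}\qquad (t-p)^{-b_j}e_j^* \tag{1.1.1}
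$$
are single-valued, mutually dual frames of $W$ and $M$. Over the germs of holomorphic functions at $p$, the first frame generates the bounded holomorphic sections of $W$. The second generates the square integrable holomorphic sections of $M$.

### 1.2. The irregular Hodge filtration

For $0<\alpha<1$, let $A^\alpha=A^\alpha(\mathcal V)$ be the space of holomorphic sections $u$ of $M$ which are locally square integrable on $\mathbb C$ and satisfy $|u|=O(|t|^{-\alpha})$ at infinity. Let $A^{>\alpha}$ be the subspace defined by $|u|=o(|t|^{-\alpha})$. For example, if $\mathcal V=\mathbb C$, then $A^{>\alpha}$ consists of the forms which are holomorphic on $X\setminus P$ and have a pole of order less than $1+(1-\alpha)e$ at each pole of $f$ of order $e$.

We use the differential $d-df$, which is the convention of [ESY] applied to $-f$. The step $F^\alpha H^1_{\rm dR}(U,\mathcal V,d-df)$ of Deligne's filtration is the space of forms with the same growth at $P$ as in $A^\alpha$ and with logarithmic poles at the other punctures. These forms inject into cohomology by the $E_1$-degeneration theorem. Thus
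$$
A^\alpha\subset F^\alpha,\qquad A^{>\alpha}\subset F^{>\alpha},
$$
with equality if $U=X\setminus P$. We work with $A^\bullet$. All our existence statements then hold a fortiori for $F^\bullet$.

### 1.3. Thimbles and their Hermitian forms

Fix $c\in\Sigma$, and choose $\varepsilon>0$ so small that the open half-strip
$$
S=\{c+s+iy\mid s>0,\ 0<y<\varepsilon\}
$$
does not meet $\Sigma$. For $0<a<1$, let $T_{c,a}$ be the space of flat sections $\delta$ of $W$ on $S$ such that $(t-c)^a\delta$ extends to a single-valued section on a punctured neighbourhood of $c$. The *space of thimbles at $c$* is the orthogonal sum
$$
T_c=\bigoplus_{0<a<1}T_{c,a}.
$$
It is the orthogonal complement of the invariants of the local monodromy. The numbers $a$, counted with multiplicity $\dim T_{c,a}$, are the *local exponents* at $c$.

The period of $\omega=u\,dt\in A^\alpha$ along $\delta\in T_c$ is
$$
\int_\delta e^{-f}\omega=\int_0^\infty e^{-c-s}\langle u,\delta\rangle(c+s+i0)\,ds .
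$$
The integral converges absolutely by (1.1.1). The ray is allowed to meet other points of $\Sigma$, which it then passes on the upper side.

Suppose that $U=X\setminus P$ and that the points of $\Sigma$ have distinct imaginary parts. Then $\bigoplus_cT_c$ is the rapid decay homology of [BE], with the usual splitting of its Stokes filtration by steepest descent cycles. We will not need this fact.

For $\delta=\sum_a\delta_a\in T_c$ and $0<\alpha<1$, we set
$$
I_\alpha(\delta)=\sum_a(\cot\pi\alpha-\cot\pi a)\,|\delta_a|^2 .
$$
This Hermitian form, of Tristram–Levine type, is positive on $T_{c,a}$ for $a>\alpha$ and negative for $a<\alpha$.

We say that $\delta\ne0$ is *of Kummer type $\alpha$* if $(t-c)^\alpha\delta$ extends to a single-valued holomorphic section of $W$ on all of $\mathbb C\setminus\Sigma$. In that case $\delta$ spans a direct summand of rank one of $W$.

### 1.4. The Hodge–Riemann inequality

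Let $\Gamma(\alpha,z)=\int_z^\infty x^{\alpha-1}e^{-x}dx$ be the principal branch of the incomplete gamma function, and set
$$
h_\alpha(t)=e^{-t}\,\Gamma(\alpha,-t)/\Gamma(\alpha),\qquad t\in\mathbb C\setminus[0,\infty).
$$
By Lemma 2.1.1 below, $|h_\alpha(t)|$ lies between two positive multiples of $(1+|t|)^{\alpha-1}$. We can therefore define the norm of the period functional of $\delta\in T_c$:
$$
\|\delta\|_\alpha=\sup\Big\{\Big|\int_\delta e^{c-f}\omega\Big|\ :\ \omega\in A^{>\alpha},\ \int_U|h_\alpha(f-c)|^2|\omega|^2\le1\Big\}.
$$

**Theorem 1.4.1.** *For every $c\in\Sigma$, every $\delta\in T_c$ and every $\alpha\in(0,1)$,*
$$
I_\alpha(\delta)\le\|\delta\|_\alpha^2 .
$$
*If $\delta\neq0$ and both sides vanish, then $\delta$ is of Kummer type $\alpha$.*

The proof is given in §3.2.

**Remark 1.4.2.** The constant is optimal for every $\alpha$. Take $f=t$ and $\Sigma=\{0\}$. Let $M$ have rank one and local exponent $a\in(\alpha,1)$, and let $|\delta|=1$. Then $A^{>\alpha}$ is spanned by a section with $\langle u,\delta\rangle=t^{-a}$, whose period is $\Gamma(1-a)$. As $a$ decreases to $\alpha$,
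$$
\int_{\mathbb C}|t|^{-2a}|h_\alpha|^2dA\sim\frac{\pi}{\Gamma(\alpha)^2(a-\alpha)},
\qquad\text{hence}\qquad
\|\delta\|_\alpha^2\sim\frac{\pi(a-\alpha)}{\sin^2\pi\alpha}\sim I_\alpha(\delta).
$$

### 1.5. Hodge properties of the filtration

Complex conjugation sends a thimble $\delta$ for $\mathcal V$ to a thimble $\bar\delta$ for $\overline{\mathcal V}$, and changes the exponent $a$ into $1-a$. Hence $I_{1-\alpha}(\bar\delta)=-I_\alpha(\delta)$, and the theorem gives
$$
-\|\bar\delta\|_{1-\alpha}^2\ \le\ I_\alpha(\delta)\ \le\ \|\delta\|_\alpha^2 .
$$
On a compact Riemann surface, the corresponding inequalities hold because the Hermitian self-intersection of a cycle is the difference of the squared norms of its two Hodge components.

Set $H_c=T_c^\vee$, and let $F^\alpha H_c$ be the image of $A^\alpha$ under the period map. Let $\overline F{}^{>\beta}H_c$ be the complex conjugate of the image of $A^{>\beta}(\overline{\mathcal V})$.

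**Corollary 1.5.1.** *For all $c\in\Sigma$ and $\alpha\in(0,1)$, we have $H_c=F^\alpha H_c+\overline F{}^{>1-\alpha}H_c$.*

*Proof.* Suppose that $\delta\ne0$ annihilates both terms. The two inequalities above give $I_\alpha(\delta)=0$, so $\delta$ is of Kummer type $\alpha$. Then $u=(t-c)^{-\alpha}(\,\cdot\,,\delta)$ is a single-valued section of $M$, and it belongs to $A^\alpha$. Its period along $\delta$ is $e^{-c}\Gamma(1-\alpha)|\delta|^2\ne0$, a contradiction. ∎

**Corollary 1.5.2.** *The period map $A^\alpha\to\big(\bigoplus_{a\ge\alpha}T_{c,a}\big)^\vee$ is onto. In particular, $\dim F^\alpha H_c$ is at least the number of local exponents $\ge\alpha$ at $c$.*

*Proof.* Suppose that a nonzero $\delta\in\bigoplus_{a\ge\alpha}T_{c,a}$ annihilates $A^\alpha$. Then $0\le I_\alpha(\delta)\le\|\delta\|_\alpha^2=0$, and we conclude as in the previous proof. ∎

**Remark 1.5.3.** Corollary 1.5.1 does not extend to a sum $T_c\oplus T_{c'}$. Take $f=x^3/3-zx$ with $z<0$, and $\mathcal V=\mathbb C$. Then $A^{1/2}=A^{>1/2}=\mathbb C\,dx$. The Airy contour is an integral combination of the two thimbles, and the period of $dx$ along it is $2\pi i\,{\rm Ai}(z)$. At a zero of ${\rm Ai}$, this nonzero real cycle annihilates both $F^{1/2}$ and $\overline F{}^{>1/2}$.

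## 2. Preliminaries to the proof of the inequality

In Sections 2 and 3 we translate $t$ so that $c=0$, and we fix $\alpha$ and $\delta\in T_0$. We write
$$
h=h_\alpha,\qquad \ell=[0,\infty),\qquad \Omega=\mathbb C\setminus(\ell\cup\Sigma),\qquad
L(u)=\int_0^\infty e^{-s}\langle u,\delta\rangle\,ds .
$$
Subscripts $+$ and $-$ denote boundary values on $\ell$ from above and from below. On $\ell\setminus\Sigma$, the symbol $\delta$ denotes the boundary value from $S$.

### 2.1. The incomplete gamma function

**Lemma 2.1.1.**

1. *The function $h$ has no zeros on $\mathbb C\setminus\ell$, and it extends holomorphically across $(0,\infty)$ from either side.*
2. *The following estimates hold uniformly up to the cut. At $0$, we have $h=1+O(|t|^\alpha)$ and $h'=O(|t|^{\alpha-1})$. At infinity, $\Gamma(\alpha)h=(-t)^{\alpha-1}(1+q)$, with $q=O(|t|^{-1})$ and $q'=O(|t|^{-2})$.*
3. *The functions $H_\pm=e^{\pm i\pi\alpha}h_\pm$ satisfy*
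$$
H_+-H_-=2i\sin(\pi\alpha)\,e^{-s},\qquad H_\pm=|h|\,e^{\pm i\theta(s)},
$$
*where $\theta'>0$ on $(0,\infty)$, $\theta(0^+)=\pi\alpha$ and $\theta(\infty)=\pi$.*

*Proof.* By [DLMF, 8.6.4],
$$
h(t)=\frac{\sin\pi\alpha}{\pi}\,(-t)^\alpha\int_0^\infty\frac{e^{-s}s^{-\alpha}}{s-t}\,ds .
$$
The integral is positive for $t<0$, and its imaginary part has the sign of ${\rm Im}\,t$. Hence $h$ has no zeros.

The identity $\Gamma(\alpha,z)=\Gamma(\alpha)-\int_0^zx^{\alpha-1}e^{-x}dx$ gives the analytic continuation and the estimates at $0$. The asymptotic expansion of $\Gamma(\alpha,z)$ holds in closed subsectors of $|\arg z|<3\pi/2$ [DLMF, §8.11(i)]. Together with Cauchy's estimates, it gives the assertions at infinity.

Taking $z=se^{\mp i\pi}$ in the same identity, we obtain
$$
e^sH_\pm(s)=e^{\pm i\pi\alpha}-\frac1{\Gamma(\alpha)}\int_0^sx^{\alpha-1}e^x\,dx .
$$
Thus $H_-=\overline{H_+}$. The point $e^sH_+(s)$ starts at $e^{i\pi\alpha}$ and moves to the left along a horizontal line, with nonzero speed, to infinity. This proves (3). ∎

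### 2.2. A thimble as a $\bar\partial$-problem

Call a section $g\in C_c^\infty(\Omega,W)$ *admissible* if
$$
L(u)=2i\int_{\mathbb C}\langle u,g\rangle\,dA\qquad\text{for all }u\in A^{>\alpha}.
$$
Near infinity, choose an orthonormal multivalued flat frame $(e_j)$ of $W$ and numbers $\beta_j\in(\alpha,\alpha+1]$ such that the sections $t^{\beta_j}e_j$ are single-valued.

**Proposition 2.2.1.** *Let $g$ be admissible. There is a smooth section $\eta$ of $W$ on $\Omega$, smooth up to each side of $\ell\setminus\Sigma$, such that*
$$
\partial_{\bar t}\eta=g,\qquad \eta_+-\eta_-=e^{-s}\delta .
$$
*Moreover, $\eta=\eta^0+v$, where $v$ is smooth on $\mathbb C\setminus\Sigma$ and the following properties hold.*

1. *Near each point of $\Sigma$, the section $v$ is holomorphic and bounded. Near infinity, $v=\sum_jv_j\,t^{\beta_j-2}e_j$, where the functions $v_j$ are smooth at $\infty\in\mathbb P^1$.*
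2. *Near $0$, we have $\eta^0=e^{-t}\gamma$, where $\gamma$ is flat on the slit disc and*
$$
\gamma_\pm=\sum_a\frac{e^{\pm i\pi a}}{2i\sin\pi a}\,\delta_a .
$$
3. *Near a nonzero point of $\Sigma\cap\ell$, the section $\eta^0$ equals $e^{-t}\delta$ above $\ell$ and $0$ below $\ell$. It vanishes near the points of $\Sigma\setminus\ell$. At infinity it decays exponentially, with all its derivatives.*

*Proof.* Shrink $\varepsilon$ so that $\Sigma$ contains no point with $0<|t|\le\varepsilon$ or $0<|{\rm Im}\,t|\le\varepsilon$.

Counterclockwise continuation around $0$ multiplies $\delta_a$ by $e^{-2\pi ia}$. The formula in (2) therefore defines a flat section $\gamma$ on $\{|t|<\varepsilon\}\setminus\ell$, and $\gamma_+-\gamma_-=\delta$.

Let $\chi_1$ be a smooth function with compact support in $\{|t|<\varepsilon\}$, equal to $1$ for $|t|\le3\varepsilon/4$. Let $\chi_2$ be a smooth function of ${\rm Im}\,t$, equal to $1$ near ${\rm Im}\,t=0$ and to $0$ for $|{\rm Im}\,t|\ge\varepsilon/4$. Set
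$$
\eta^0=e^{-t}\big(\chi_1\gamma+(1-\chi_1)\chi_2\,\mathbf 1_S\,\delta\big).
$$
This section is smooth on $\Omega$, has the required jump, and satisfies (2) and (3).

Along $(0,\varepsilon)$, the section $\gamma-\mathbf 1_S\delta$ extends to a flat section across the cut. It follows that $\partial_{\bar t}\eta^0$ extends smoothly across $\ell$. This derivative vanishes near $\Sigma$.

For $u\in A^{>\alpha}$, apply Stokes' formula on $\Omega$ to the form $\langle u,\eta^0\rangle dt$. Small circles around $\Sigma$ contribute nothing in the limit, since $\eta^0$ is bounded and $|u|=O(|t-p|^{-b})$ with $b<1$. Large circles contribute nothing, by exponential decay. As $d\bar t\wedge dt=2i\,dA$, we find
$$
L(u)=2i\int_{\mathbb C}\langle u,\partial_{\bar t}\eta^0\rangle\,dA. \tag{2.2.2}
$$

Extend $M$ to a holomorphic vector bundle $E$ on $\mathbb P^1$, using the second frame in (1.1.1) at points of $\Sigma$ and the frame $t^{-\beta_j}e_j^*$ at infinity. Then $H^0(\mathbb P^1,E)=A^{>\alpha}$.

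By means of $v\mapsto v\,dt$, the bundle $G=E^\vee\otimes\Omega^1_{\mathbb P^1}$ is an extension of $W$. Its local frames are the first frame in (1.1.1) at points of $\Sigma$, and $t^{\beta_j-2}e_j$ at infinity. The form $(g-\partial_{\bar t}\eta^0)\,d\bar t$ is a smooth $G$-valued $(0,1)$-form on $\mathbb P^1$, vanishing to infinite order at infinity. By (2.2.2) and admissibility, it pairs to zero with $H^0(\mathbb P^1,E)$.

By Serre duality and Dolbeault's theorem, this form equals $\bar\partial v$ for a smooth section $v$ of $G$. The section $v$ satisfies (1). ∎

**Lemma 2.2.3.** *We have $\displaystyle\|\delta\|_\alpha^2=4\inf_g\int_{\mathbb C}\frac{|g|^2}{|h|^2}\,dA$, where $g$ runs through the admissible sections.*

*Proof.* The finite-dimensional space $A^{>\alpha}$ lies in $L^2(M,|h|^2dA)$, because $\beta_j>\alpha$ for all $j$. The dual of this Hilbert space is $L^2(W,|h|^{-2}dA)$. The norm $\|\delta\|_\alpha$ of $L$ is the least norm of an extension of $L$ to the whole Hilbert space. This proves the formula when $g$ is allowed to be any element of $L^2(W,|h|^{-2}dA)$ satisfying the admissibility equations.

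These equations define a closed affine subspace of finite codimension. The dense linear subspace $C_c^\infty(\Omega,W)$ meets it in a dense subset. ∎

## 3. The Hodge–Riemann inequality

### 3.1. An energy identity

Let $g$ be admissible, let $\eta$ be given by Proposition 2.2.1, and put
$$
\xi=\eta/h,\qquad \zeta_\pm=e^{\mp i\pi\alpha}\xi_\pm=\eta_\pm/H_\pm,\qquad \delta^\circ=\frac{\delta}{2i\sin\pi\alpha}.
$$
By Lemma 2.1.1(3), the jump condition for $\eta$ reads
$$
\eta_+-H_+\delta^\circ=\eta_--H_-\delta^\circ .
$$
Write this common value as $|h|\rho$. Then $\rho$ is a smooth section of $W$ along $\ell\setminus\Sigma$, and
$$
\zeta_\pm=\delta^\circ+e^{\mp i\theta}\rho . \tag{3.1.1}
$$

**Proposition 3.1.2.** *We have*
$$
\int_{\mathbb C}\frac{|g|^2}{|h|^2}\,dA
=\frac14I_\alpha(\delta)+\int_\Omega|\partial_t\xi|^2\,dA+\int_0^\infty\theta'\,|\rho|^2\,ds .
$$

*Proof.* Consider the real $1$-form $\kappa={\rm Im}\,(d\xi,\xi)$. Since the metric is flat,
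$$
d\kappa=2\big(|\partial_t\xi|^2-|\partial_{\bar t}\xi|^2\big)dA,\qquad \partial_{\bar t}\xi=g/h .
$$
We apply Stokes' formula on the disc $\{|t|<R\}$, slit along $\ell$, with the discs of radius $r$ around the points of $\Sigma$ removed. We then let $r\to0$ and $R\to\infty$.

*Step one: the circles.* Near $p\in\Sigma$, Proposition 2.2.1(1) and (1.1.1) give, for some $\nu>0$,
$$
v=v_p+O(|t-p|^\nu),\qquad dv=O(|t-p|^{\nu-1}), \tag{3.1.3}
$$
where $v_p$ is a single-valued flat section near $p$. By the descriptions of $\eta^0$ and $h$, after decreasing $\nu$, we have $\xi=O(1)$ and $d\xi=O(|t-p|^{\nu-1})$. The small circles therefore contribute $O(r^\nu)$.

Near infinity, $\eta^0/h$ is exponentially small with its derivatives, and
$$
v/h=\sum_jw_j\,t^{\beta_j-1-\alpha}e_j,\qquad w_j=O(1),\quad dw_j=O(|t|^{-2}).
$$
Each exponent $\beta_j-1-\alpha$ is negative or zero. Hence $\xi=O(1)$ and $d\xi=o(|t|^{-1})$, and the contribution of the large circle tends to $0$.

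*Step two: the sides of the cut.* Their contribution is the integral of
$$
{\rm Im}\,(\xi_+',\xi_+)-{\rm Im}\,(\xi_-',\xi_-)={\rm Im}\,(\zeta_+',\zeta_+)-{\rm Im}\,(\zeta_-',\zeta_-),
$$
where primes denote derivatives in $s$. Since $\delta^\circ$ is flat, (3.1.1) gives
$$
{\rm Im}\,(\zeta_\pm',\zeta_\pm)={\rm Im}\,(\zeta_\pm',\delta^\circ)+{\rm Im}\,(\rho',\rho)\mp\theta'|\rho|^2 .
$$
The integrand is therefore
$$
\Lambda'-2\theta'|\rho|^2,\qquad\text{where }\ \Lambda={\rm Im}\,(\zeta_+-\zeta_-,\delta^\circ).
$$

*Step three: the boundary values of $\Lambda$.* Near a nonzero point $p\in\Sigma\cap\ell$, we have $\zeta_+=(e^{-s}\delta+v)/H_+$ and $\zeta_-=v/H_-$. The products $(\delta,\delta)$ and $(v_p,\delta)$ are constant on the upper half-disc at $p$. By (3.1.3), $\Lambda$ extends continuously at $p$.

At infinity, $\zeta_+-\zeta_-=-2i\rho\sin\theta$. The section $\rho$ is bounded because $\xi$ is, and $\theta\to\pi$. Hence $\Lambda(\infty)=0$.

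At $0$, we have $H_\pm\to e^{\pm i\pi\alpha}$, so Proposition 2.2.1(2) gives
$$
\lim_{s\to0}(\zeta_+-\zeta_-)=\sum_a\frac{\sin\pi(a-\alpha)}{\sin\pi a}\,\delta_a-2i\sin(\pi\alpha)\,v_0 .
$$
The invariant section $v_0$ is orthogonal to $\delta$. Consequently
$$
\Lambda(0^+)=\sum_a\frac{\sin\pi(a-\alpha)}{2\sin\pi a\,\sin\pi\alpha}\,|\delta_a|^2=\frac12I_\alpha(\delta).
$$

The integral of $\Lambda'$ thus tends to $-\frac12I_\alpha(\delta)$. On the truncated domain, Stokes' formula now reads
$$
2\int|\partial_t\xi|^2dA+2\int\theta'|\rho|^2ds=2\int\frac{|g|^2}{|h|^2}dA-\frac12I_\alpha(\delta)+o(1).
$$
The integrands on the left are nonnegative, and monotone convergence finishes the proof. ∎

### 3.2. Proof of Theorem 1.4.1

Since $\theta'>0$, Proposition 3.1.2 gives $4\int|g|^2|h|^{-2}dA\ge I_\alpha(\delta)$ for every admissible $g$. The inequality follows from Lemma 2.2.3.

Suppose now that $\delta\ne0$ and $\|\delta\|_\alpha=I_\alpha(\delta)=0$. Then $g=0$ is admissible, and the energy identity forces $\partial_t\xi=0$ and $\rho=0$. Thus $\xi$ is flat on $\Omega$, and $\xi_\pm=e^{\pm i\pi\alpha}\delta^\circ$.

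The holomorphic section $(-t)^\alpha\xi$ on $\Omega$ then has the same boundary value $s^\alpha\delta^\circ$ on both sides of the cut. It extends holomorphically to $\mathbb C\setminus\Sigma$ and equals $t^\alpha\delta^\circ$ on $S$. Hence $\delta$ is of Kummer type $\alpha$. ∎

**Remark 3.2.1.** For a function on a variety of higher dimension, $M$ is replaced by a variation of Hodge structure. Its flat Hermitian form is in general indefinite, and the last two terms of the energy identity lose their sign. We do not know whether an analogue of Corollary 1.5.1 holds in that generality.

## 4. Non-vanishing of thimble integrals

### 4.1. Integrals on curves

Let $\mathcal V=\mathbb C$, and let $x_0\in X\setminus P$ be a non-degenerate critical point of $f$, with value $c$. The *Lefschetz thimble* $\Gamma$ through $x_0$ is the difference of the two lifts of $c+[0,\infty)+i0$ that start at $x_0$.

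**Corollary 4.1.1.**

1. *For each $\alpha\in(0,1/2)$, there is a nonzero $\omega\in A^{>\alpha}$ such that*
$$
\Big|\int_\Gamma e^{c-f}\omega\Big|^2\ge2\cot(\pi\alpha)\int_X|h_\alpha(f-c)|^2|\omega|^2 .
$$
2. *Unless $(X,f)\simeq(\mathbb P^1,x^2+c)$, there is a form $\omega$ with $\int_\Gamma e^{-f}\omega\ne0$ which is holomorphic on $X\setminus P$ and has a pole of order less than $1+e/2$ at each pole of $f$ of order $e$.*

*Proof.* The thimble corresponds to $\delta=e_1-e_2$, where $e_1,e_2$ are the two sheets meeting at $x_0$. It has exponent $1/2$ and $|\delta|^2=2$, so $I_\alpha(\delta)=2\cot\pi\alpha$. This gives (1).

If (2) fails, then $\delta$ is of Kummer type $1/2$. The monodromy group of $f$ then preserves the pair $\{e_1,e_2\}$. This group is transitive, so $\deg f=2$. The monodromy around each point of $\Sigma\setminus\{c\}$ fixes $\delta$, and is therefore trivial. Hence $f$ is branched only over $c$ and $\infty$, which is the excluded case. ∎

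When $A^{>1/2}$ is a line, assertion (2) concerns a single integral.

**Corollary 4.1.2.** *In each of the following cases, $\int_\Gamma e^{-f}\omega\ne0$ for the Lefschetz thimble $\Gamma$ through every non-degenerate critical point:*

1. *$f$ is a complex polynomial of degree $3$ or $4$, and $\omega=dx$;*
2. *$f$ is a Laurent polynomial with poles of order $1$ or $2$ at both $0$ and $\infty$, and $\omega=dx/x$;*
3. *$f=\tau\wp(z)$ on an elliptic curve, with $\tau\in\mathbb C^*$, and $\omega=dz$.*

For cubic polynomials and for $\tau(x+1/x)$, this is a classical property of the functions ${\rm Ai}$ and $K_0$. Quartic polynomials give the thimble components of the Pearcey integral, for all complex values of its parameters.

The integrals $\int_\Gamma e^{-\tau f}\omega$ are the Borel sums of their saddle point expansions (see [FF]). In the cases above, these sums have no zeros in the whole sector between two consecutive Stokes directions.

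### 4.2. Simple singularities

Let $f_0(x,y,z)$ be the quasi-homogeneous normal form, of weight $1$, of a singularity of type $A$, $D$ or $E$ with Milnor number $\mu\ge2$. Let $N$ be the Coxeter number and $1=m_1\le\dots\le m_\mu$ the exponents, so that $\sum_jm_j/N=\mu/2$. Choose a monomial basis $\varphi_1=1,\dots,\varphi_\mu$ of the Jacobian algebra, with $\varphi_j$ of weight $(m_j-1)/N$. For $\lambda\in\mathbb C^\mu$, set
$$
f=f_0+\sum_j\lambda_j\varphi_j .
$$
Let $\Sigma$ be the set of critical values of $f$. Let $M$ be the local system with fibres $H^2(f^{-1}(t),\mathbb C)$, and let $\sigma_j$ be its holomorphic section given by $\varphi_j\,dx\wedge dy\wedge dz/df$.

We use the following standard facts (see [AGV], [Br70], and the simultaneous resolution in [Br71]).

**(a)** The group $H_2(f^{-1}(t),\mathbb Z)$, with the opposite of the intersection form, is the root lattice. The monodromy lies in the Weyl group, so $M$ is unitary. The monodromy at infinity is a Coxeter element. The local monodromies $R_c$ satisfy $\sum_c{\rm rk}(R_c-1)\le\mu$. The vanishing cycle $\delta$ of a non-degenerate critical point with value $c$ is a root, and $R_c\delta=-\delta$.

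**(b)** The sections $\sigma_j$ are bounded near $\Sigma$. For $\delta$ as in (a), $\langle\sigma_j,\delta\rangle\to0$ as $t\to c$.

**(c)** In a flat frame near infinity, $t^{-m_j/N}\sigma_j$ is a convergent power series in $t^{-1/N}$, and the constant terms of these $\mu$ series are linearly independent. This follows by quasi-homogeneity from the case $\lambda=0$, where the $\sigma_j$ form a basis of the cohomology of the Milnor fibre.

**Corollary 4.2.1.** *Let $\Gamma$ be the Lefschetz thimble over $c+[0,\infty)+i0$ of a non-degenerate critical point of $f$ with value $c$. There is an index $j$ with $m_j<N/2$ such that*
$$
\int_\Gamma e^{-f}\varphi_j\,dx\wedge dy\wedge dz\ne0 .
$$

*Proof.* By (b) and (1.1.1), the derivatives $\sigma_j'=\nabla_{\partial_t}\sigma_j$ are locally square integrable. They are thus sections over $\mathbb C$ of the bundle $E$ of §2.2. We first show that they form a frame.

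Let $s_p$ be the sum of the local exponents at $p\in\Sigma$. Since $R_p$ is real orthogonal, these exponents are symmetric under $a\mapsto1-a$. Hence $s_p=\frac12{\rm rk}(R_p-1)$. The function
$$
|\sigma_1'\wedge\dots\wedge\sigma_\mu'|\ \prod_{p\in\Sigma}|t-p|^{s_p}
$$
is the modulus of an entire function, whose zeros are the points where the $\sigma_j'$ fail to be a frame of $E$. By (c), it is asymptotic to a positive multiple of $|t|^k$, where
$$
k=\sum_j(m_j/N-1)+\sum_ps_p\le-\mu/2+\mu/2=0 .
$$
The entire function is therefore a nonzero constant.

Any $u\in A^{>1/2}$ can now be written as $\sum_jP_j\sigma_j'$ with $P_j$ entire. By (c), $P_j=o(|t|^{1/2-m_j/N})$. So each $P_j$ is constant, and it vanishes unless $m_j<N/2$.

The vanishing cycle $\delta$ lies in $T_{c,1/2}$, so $I_{1/2}(\delta)=0$. If $\delta$ were of Kummer type $1/2$, a Coxeter element would send it to $-\delta$. This is impossible, because every orbit of a Coxeter element on the roots has $N\ge3$ elements [Bou, Ch. VI, §1, no. 11].

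Theorem 1.4.1 therefore provides an index $j$ with $m_j<N/2$ such that $\sigma_j'$ has a nonzero period along $\delta$. By (b) and integration by parts, this period equals
$$
\int_c^{c+\infty}e^{-t}\langle\sigma_j,\delta\rangle\,dt=\int_\Gamma e^{-f}\varphi_j\,dx\wedge dy\wedge dz .\qquad∎
$$

For $D_4$ we have $N=6$ and exponents $1,3,3,5$, so only $j=1$ can occur. Adding a square $z^2$ to a function multiplies its thimble integrals by $\pm\sqrt\pi$. We obtain the following statement about the umbilic integrals.

**Corollary 4.2.2.** *Let $f=x^3+y^3+axy+bx+b'y$, with arbitrary $a,b,b'\in\mathbb C$. Then $\int_\Gamma e^{-f}dx\wedge dy\ne0$ for the Lefschetz thimble $\Gamma$ of every non-degenerate critical point of $f$.*
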